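\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hf}{\tfrac12}

\title{Heat Kernel Asymptotics, Geodesic Midpoints\\ and Fredholm Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig proved that the leading short-time coefficient of the heat kernel of a
Laplace type operator, on or off the cut locus, is an integral over the
minimizing geodesics involving the Fredholm determinant of the Hessian of the
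energy. We give a short, self-contained proof. One weighted $L^2$ estimate
reduces the heat kernel to an integral over the manifold, and one exact identity
converts the Hessian of its phase into the Hessian on path space. The proof uses
no approximation of path space and no prior bound or asymptotic expansion for
the heat kernel. We also derive the version with zeta determinants.
\end{abstract}

\section{Introduction and Main Results}

If the heat kernel is written as a Feynman integral over paths, a formal use of
Laplace's method predicts its behavior for small times. The prediction is an
integral over the shortest geodesics, weighted by the inverse square root of an
infinite-dimensional determinant. Ludewig \cite{Lud18} confirmed it by
approximating the path space with spaces of geodesic polygons and letting the
number of vertices tend to infinity. The resulting formula does not involve
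polygons, which suggests a question.
\begin{quote}
\textbf{Q:} \emph{Can the infinite-dimensional determinant be obtained directly
from the heat equation, without approximating the path integral?}
\end{quote}
We show that it can. It is enough to cut each path once, at its midpoint.

\medskip
\textbf{The setup.}
Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let $L$
be a formally self-adjoint Laplace type operator on a metric vector bundle $\V$
over $M$. Thus $L=\nabla^*\nabla+V$ with a metric connection $\nabla$ and a
symmetric endomorphism field $V$. We compare the kernel $p^L_t(x,y)$ of
$e^{-tL}$ with the Gaussian
\[
  \e_t(x,y):=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}.
\]
Fix $x,y\in M$. The finite energy paths $\gamma\colon[0,1]\to M$ from $x$ to $y$
form a Hilbert manifold $H_{xy}(M)$, with action functional and metric
\[
  S(\gamma)=\frac12\int_0^1|\dot\gamma|^2\,\dd s,\qquad
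  (X_1,X_2)_{H^1}=\int_0^1\langle\nabla_sX_1,\nabla_sX_2\rangle\,\dd s .
\]
The minima of $S$ are the minimizing geodesics. They form a set
$\Gamma=\Gamma^{\min}_{xy}$, which is compact because their initial velocities
form a compact subset of $T_xM$. We call $\Gamma$ a \emph{non-degenerate
submanifold} if it is a submanifold of $H_{xy}(M)$ and the Hessian $\nabla^2S$
is non-degenerate on each normal space $N_\gamma\Gamma$. Parallel transport in
$\V$ along $\gamma$ is written $[\gamma\|_0^1]\colon\V_x\to\V_y$.

\medskip
\textbf{Main results.}
We give new proofs of the following two statements, which are Thms.~1.1 and~1.2
of \cite{Lud18}. The first is the main theorem.

\begin{theorem}[$H^1$-Picture]\label{ThmH1}
Suppose that $\Gamma$ is a non-degenerate submanifold of dimension $k$. Then
$\nabla^2S|_{N_\gamma\Gamma}$ has a Fredholm determinant with respect to the
$H^1$ metric, and
\[
  \lim_{t\to0}\,(4\pi t)^{k/2}\,\frac{p^L_t(x,y)}{\e_t(x,y)}
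  =\int_\Gamma\frac{[\gamma\|_0^1]^{-1}}
  {\det\bigl(\nabla^2S|_{N_\gamma\Gamma}\bigr)^{1/2}}\,\dd^{H^1}\gamma .
\]
\end{theorem}

Let $\RR_\gamma=R(\dot\gamma,\cdot\,)\dot\gamma$, so that
$-\nabla_s^2+\RR_\gamma$ is the Jacobi operator along $\gamma$.

\begin{theorem}[$L^2$-Picture]\label{ThmL2}
Under the same hypothesis, the limit also equals
\[
  \int_\Gamma[\gamma\|_0^1]^{-1}\,
  \frac{\det_\zeta(-\nabla_s^2)^{1/2}}
       {\det'_\zeta(-\nabla_s^2+\RR_\gamma)^{1/2}}\,\dd^{L^2}\gamma .
\]
Both operators carry Dirichlet conditions, the prime means that zero eigenvalues
are omitted, and $\dd^{L^2}\gamma$ is the volume of the $L^2$ metric on $\Gamma$.
\end{theorem}

To describe the proof, put
\begin{equation}\label{Phase}
  \ell:=d(x,y),\qquad d_x:=d(x,\cdot\,),\qquad d_y:=d(y,\cdot\,),\qquad
  \phi:=d_x^2+d_y^2-\ell^2/2 .
\end{equation}
We first show that the Fredholm determinant of the form
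$\nabla^2S[X,X]+\varepsilon|X(\hf)|^2$ is an explicit multiple of
$\det(\nabla^2\phi+\varepsilon)$, an $n\times n$ determinant at the midpoint of
$\gamma$ (Prop.~\ref{PropDet}). We then show that $p^L_t/\e_t$ is, up to $O(t)$,
an integral over $M$ with phase $\phi$ (Prop.~\ref{PropHeat}). Neither step
needs a hypothesis on $\Gamma$. The lowest order term in $\varepsilon$ of the
first step supplies everything that Laplace's method requires in the second: the
non-degeneracy of the phase, its normal determinant, and the change of measure
from midpoints to geodesics.

\medskip
\textbf{Further discussion.}
The proof in \cite{Lud18} starts from a time-uniform approximation of the heat
kernel by many-fold convolutions. That result comes from a companion paper
\cite{Lud16}, where it rests on the Hadamard expansion of the wave kernel. Passing
to the limit then takes an estimate for the Jacobian of the vertex map on
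polygons, a density theorem for piecewise Jacobi fields, and an approximation
theorem for determinants. None of these steps occurs here.

Splitting the heat kernel at time $t/2$ is Molchanov's idea \cite{Mol75}; see
also \cite[Ch.~5]{Hsu02}, \cite{BBN12} and \cite{NS20}. His method takes two
theorems as input, a global bound of Varadhan type and a uniform expansion of
$p_t/\e_t$ off the cut locus, and it yields an integral over midpoints. We
replace both inputs by the elementary inequality of Gaffney and Davies
\cite{Gaf59,Dav87}, applied with a weight proportional to $d_x-d_y$ to the formal
solution of Minakshisundaram and Pleijel \cite{MP49}. Bundles and potentials then
need no extra argument. A different approach to the cut locus, through Malliavin
calculus and rough paths, is taken in \cite{IT16}.

The tools for determinants are also classical. Prop.~\ref{PropDet} is a
Gel'fand--Yaglom formula \cite{GY60} for a potential with a point mass, and for
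$\varepsilon=0$ it is a one-dimensional relative of the gluing formula of
\cite{BFK92}. We prove it by the reduction to a Volterra operator that goes back
to Jost and Pais \cite{JP51,GM03}. Removing zero modes by a small perturbation is
a familiar device \cite{MT95,FFG17}. The simplification offered here comes from
two choices, namely the weight and the placement of the perturbation at the
point where the heat kernel is split.

\medskip
Section~\ref{SecDet} proves the determinant identity and Section~\ref{SecHeat}
the integral formula. They are combined in Section~\ref{SecProof} to give
Thm.~\ref{ThmH1}. Section~\ref{SecZeta} is needed only for Thm.~\ref{ThmL2}.

\section{Fredholm Determinants and the Hessian at the Midpoint}\label{SecDet}

An operator $\id+W$ on a Hilbert space is \emph{determinant-class} if $W$ is
trace-class. Its determinant is $\prod_j(1+w_j)$, where the $w_j$ are the
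non-zero complex eigenvalues of $W$ with algebraic multiplicity. The determinant
is multiplicative and continuous in trace norm, and for a block triangular
operator it is the product of the determinants of the diagonal blocks; see
\cite{Sim77} for the general theory.

\begin{lemma}\label{LemKernel}
Let $A$ be self-adjoint and determinant-class, let $X_1,\dots,X_k$ be an
orthonormal basis of $K=\ker A$, and let $G$ be trace-class. Then
\[
  \lim_{\varepsilon\to0}\varepsilon^{-k}\det(A+\varepsilon G)
  =\det\bigl((X_i,GX_j)\bigr)_{1\le i,j\le k}\cdot\det(A|_{K^\perp}).
\]
\end{lemma}

\begin{proof}
In block form with respect to $K\oplus K^\perp$,
\[
  (A+\varepsilon G)\begin{pmatrix}\varepsilon^{-1}&0\\0&\id\end{pmatrix}
  =\begin{pmatrix}G_{11}&\varepsilon G_{12}\\
     G_{21}&A|_{K^\perp}+\varepsilon G_{22}\end{pmatrix}
  \longrightarrow\begin{pmatrix}G_{11}&0\\G_{21}&A|_{K^\perp}\end{pmatrix},
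\]
and the difference tends to zero in trace norm. Take determinants.
\end{proof}

We recall some Riemannian geometry \cite{Cha06}. Let $U_x$ be the complement of
the cut locus of $x$. It contains $\gamma(s)$ for all $\gamma\in\Gamma$ and
$0\le s<1$. The map $\exp_x$ is a diffeomorphism from a star-shaped open subset
of $T_xM$ onto $U_x$, and on this subset $d_x(\exp_x\xi)=|\xi|$. Hence $d_x^2$ and
\[
  J_x(\exp_x\xi):=\bigl|\det\bigl(d\exp_x|_\xi\bigr)\bigr|>0
\]
are smooth functions on $U_x$. We define $U_y$ and $J_y$ in the same way.

Fix $\gamma\in\Gamma$, identify the tangent spaces along $\gamma$ with $\R^n$ by
a parallel orthonormal frame, and write $\RR=\RR_\gamma$. This is a smooth family
of symmetric matrices. The space $T_\gamma H_{xy}(M)$ becomes
$H:=H^1_0([0,1],\R^n)$. By the second variation formula, $\nabla^2S|_\gamma$ is
represented by the self-adjoint operator $A$ on $H$ with
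\begin{equation}\label{DefA}
  (AX_1,X_2)_{H^1}=(X_1,X_2)_{H^1}+(\RR X_1,X_2)_{L^2}.
\end{equation}
Let $z:=\gamma(\hf)\in U_x\cap U_y$, let $B:=\nabla^2\phi|_z$, and let
$E\colon H\to\R^n$ be the evaluation map $EX:=X(\hf)$.

\begin{proposition}[Midpoint Identity]\label{PropDet}
The operator $A$ is determinant-class, and for all $\varepsilon\in\R$,
\begin{equation}\label{MidpointIdentity}
  \det(A+\varepsilon E^*E)=4^{-n}J_x(z)J_y(z)\det(B+\varepsilon).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the matrix solution of $Y''=\RR Y$ with $Y(0)=0$ and $Y'(0)=\id$. Let
$Y_\varepsilon$ be the continuous function that equals $Y$ on $[0,\hf]$, solves
the same equation on $(\hf,1]$, and whose derivative jumps by
$\varepsilon Y(\hf)$ at $\hf$. We show that both sides of
\eqref{MidpointIdentity} equal $\det Y_\varepsilon(1)$.

\emph{Step 1: the left side.}
Give $\tilde H:=\{X\in H^1([0,1],\R^n)\mid X(0)=0\}$ the norm $\|X'\|_{L^2}$.
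Then $\tilde H=H\oplus H^\perp$, where $H^\perp\cong\R^n$ consists of the linear
functions $s\mapsto sv$, and the $H^\perp$-component of $X$ is $sX(1)$. Define an
operator $T$ on $\tilde H$ by
\begin{equation}\label{Volterra}
  (TX)'(s)=\int_0^s\RR(r)X(r)\,\dd r+\varepsilon\,\mathbf 1_{\{s>1/2\}}X(\hf).
\end{equation}
Under the isometry $X\mapsto X'$ onto $L^2$, the first term becomes $I\RR I$,
where $If(s)=\int_0^sf$ is a Hilbert--Schmidt operator. The second term has finite
rank. So $T$ is trace-class.

Suppose that $TX=\lambda X$ with $\lambda\in\mathbb C\setminus\{0\}$. On
$[0,\hf]$ we have $\lambda X''=\RR X$ and $X(0)=X'(0)=0$, so $X$ vanishes there.
The second term of \eqref{Volterra} is then absent, and the same argument gives
$X=0$ on $[0,1]$. Thus $T$ has no non-zero eigenvalue, and $\det(\id-T)=1$.

For $X_1,X_2\in H$, integration by parts gives
\[
  (TX_1,X_2)_{H^1}=-(\RR X_1,X_2)_{L^2}-\varepsilon\langle EX_1,EX_2\rangle .
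\]
So the compression of $\id-T$ to $H$ is $A+\varepsilon E^*E$, which is therefore
determinant-class. Integrating the equation for $Y_\varepsilon$ shows that
$(\id-T)(Y_\varepsilon v)=sv$ for $v\in\R^n$. Let $\Psi$ be the operator on
$\tilde H$ that is the identity on $H$ and sends $sv$ to $Y_\varepsilon v$. With
respect to $H\oplus H^\perp$,
\[
  \Psi=\begin{pmatrix}\id&\ast\\0&Y_\varepsilon(1)\end{pmatrix},\qquad
  (\id-T)\Psi=\begin{pmatrix}A+\varepsilon E^*E&0\\ \ast&\id\end{pmatrix}.
\]
Taking determinants yields $\det(A+\varepsilon E^*E)=\det Y_\varepsilon(1)$.

\emph{Step 2: the right side.}
Jacobi fields are the derivatives of geodesic variations, so
$Y(s)=s\,d\exp_x|_{s\dot\gamma(0)}$. For $0<s<1$ this matrix is invertible, and by
continuity its determinant is positive. For $\xi$ near $\dot\gamma(0)$, the Gauss
lemma says that the gradient of $d_x^2$ at $\exp_x(\xi/2)$ is
$\partial_s|_{s=1/2}\exp_x(s\xi)$. Differentiating this covariantly in $\xi$
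gives the second of the formulas
\[
  \det Y(\hf)=2^{-n}J_x(z),\qquad \nabla^2d_x^2|_z=Y'(\hf)Y(\hf)^{-1}.
\]
Let $Z$ solve $Z''=\RR Z$ with $Z(1)=0$ and $Z'(1)=-\id$. Reversing $\gamma$, we
get
\[
  \det Z(\hf)=2^{-n}J_y(z),\qquad \nabla^2d_y^2|_z=-Z'(\hf)Z(\hf)^{-1}.
\]
Since $\RR$ is symmetric, the Wronskian
$Z^*Y_\varepsilon'-(Z')^*Y_\varepsilon$ is constant on $(\hf,1]$. We compare its
values at the two ends and use that Hessians are symmetric:
\[
  Y_\varepsilon(1)
  =Z(\hf)^*\bigl(Y'(\hf)+\varepsilon Y(\hf)\bigr)-Z'(\hf)^*Y(\hf)
  =Z(\hf)^*(B+\varepsilon)Y(\hf).
\]
The determinant of this matrix is the right side of \eqref{MidpointIdentity}.
\end{proof}

\section{The Heat Kernel as an Integral over the Manifold}\label{SecHeat}

In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(M,\V)$. We will use
only one estimate for the heat equation, that of Gaffney and Davies.

\begin{lemma}\label{LemDavies}
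If $\psi\colon M\to\R$ is $\lambda$-Lipschitz, then for every smooth section $h$
and all $s\ge0$,
\[
  \|e^\psi e^{-sL}h\|\le e^{s(\lambda^2+\|V\|_\infty)}\|e^\psi h\| .
\]
\end{lemma}

\begin{proof}
Put $h_s=e^{-sL}h$. The section $e^{2\psi}h_s$ is Lipschitz, so we may integrate
by parts:
\begin{align*}
  \frac12\frac{\dd}{\dd s}\|e^\psi h_s\|^2
  &=-\operatorname{Re}\bigl(\nabla h_s,\nabla(e^{2\psi}h_s)\bigr)
    -(Vh_s,e^{2\psi}h_s)\\
  &\le\int_Me^{2\psi}\bigl(-|\nabla h_s|^2+2\lambda|\nabla h_s||h_s|
    +\|V\|_\infty|h_s|^2\bigr)
  \le(\lambda^2+\|V\|_\infty)\|e^\psi h_s\|^2 .
\end{align*}
Gronwall's inequality gives the claim.
\end{proof}

\begin{proposition}[Midpoint Integral]\label{PropHeat}
Let $a\in\V_x$ and $b\in\V_y$. There is a polynomial $F_t$ in $t$, whose
coefficients are smooth functions on $M$, such that as $t\to0$,
\begin{equation}\label{MidpointIntegral}
  \frac{\langle a,p^L_t(x,y)b\rangle}{\e_t(x,y)}
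  =2^n(4\pi t)^{-n/2}\int_Me^{-\phi/2t}F_t+O(t).
\end{equation}
At the midpoint $z$ of any $\gamma\in\Gamma$, it satisfies
\begin{equation}\label{Amplitude}
  F_0(z)=J_x(z)^{-1/2}J_y(z)^{-1/2}\,\langle a,[\gamma\|_0^1]^{-1}b\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $0<s\le t/2\le1$, and constants $C,c>0$ are independent of $s$
and~$t$.

\emph{Step 1: an approximate solution.}
This is the usual construction \cite[Section~2.5]{BGV04}. Write
$\e_s=\e_s(x,\cdot\,)$ and let $r\partial_r=\frac12\operatorname{grad}d_x^2$ be
the radial vector field on $U_x$. Its divergence is $n+r\partial_r\log J_x$. The
product rule therefore gives, for sections $\Phi$ over $U_x$ depending on~$s$,
\[
  (\partial_s+L)(\e_s\Phi)
  =\e_s\Bigl((\partial_s+L)\Phi
   +s^{-1}J_x^{-1/2}\nabla_{r\partial_r}(J_x^{1/2}\Phi)\Bigr).
\]
Use normal coordinates $\xi$ on $U_x$ and trivialize $\V$ by radial parallel
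transport. The domain of the coordinates is star-shaped, so the formulas
\[
  \Phi_0:=J_x^{-1/2}a,\qquad
  \Phi_j(\xi):=-J_x^{-1/2}(\xi)\int_0^1\theta^{j-1}
  \bigl(J_x^{1/2}L\Phi_{j-1}\bigr)(\theta\xi)\,\dd\theta
\]
define smooth sections on all of $U_x$. They satisfy
$(j+\nabla_{r\partial_r})(J_x^{1/2}\Phi_j)=-J_x^{1/2}L\Phi_{j-1}$, with
$\Phi_{-1}=0$. Hence
$(\partial_s+L)\bigl(\e_s\sum_{j=0}^ns^j\Phi_j\bigr)=s^n\e_sL\Phi_n$.

The set $D:=\{\gamma(\sigma)\mid\gamma\in\Gamma,\ 0\le\sigma\le\hf\}$ is a compact
subset of $U_x$. Choose $\chi\in C_c^\infty(U_x)$ equal to one near $D$, and put
\[
  u_s:=\chi\,\e_s\sum_{j=0}^ns^j\Phi_j,\qquad f_s:=(\partial_s+L)u_s .
\]
The commutator $[L,\chi]$ has order one and is supported in
$\operatorname{supp}d\chi$. Therefore
\begin{equation}\label{Pointwise}
  |u_s|\le Cs^{-n/2}e^{-d_x^2/4s},\qquad
  |f_s|\le C\bigl(s^{n/2}+s^{-n/2-1}\mathbf 1_{\operatorname{supp}d\chi}\bigr)
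  e^{-d_x^2/4s}.
\end{equation}
As $s\to0$, the section $u_s$ tends to the point mass $a\delta_x$ weakly as a
measure. Integrating $\frac{\dd}{\dd s}e^{-(t/2-s)L}u_s$ thus gives Duhamel's
formula
\begin{equation}\label{Duhamel}
  \alpha:=u_{t/2}-p^L_{t/2}(\,\cdot\,,x)a=\int_0^{t/2}e^{-(t/2-s)L}f_s\,\dd s .
\end{equation}

\emph{Step 2: the weight.}
The function $\psi:=\ell(d_x-d_y)/4t$ is $\lambda$-Lipschitz with
$\lambda:=\ell/2t$. For $0\le\sigma\le\hf$, put
\[
  q_\sigma:=(d_x-\sigma\ell)^2+\sigma\ell\,(d_x+d_y-\ell).
\]
Expanding the square shows that
\begin{equation}\label{Square}
  \Bigl(\frac t2-s\Bigr)\lambda^2+\psi-\frac{d_x^2}{4s}
  =-\frac{\ell^2}{8t}-\frac{q_{s/t}}{4s}.
\end{equation}
By the triangle inequality, $q_\sigma\ge0$. At a zero of $q_\sigma$ we have
$d_x=\sigma\ell$ and $d_y=(1-\sigma)\ell$, so the point is $\gamma(\sigma)$ for
some $\gamma\in\Gamma$ and lies in $D$. By compactness, $q_\sigma\ge c$ on
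$\operatorname{supp}d\chi$ for all $\sigma\in[0,\hf]$. Lemma~\ref{LemDavies},
\eqref{Pointwise} and \eqref{Square} now give
\[
  \|e^\psi e^{-(t/2-s)L}f_s\|
  \le C\bigl(s^{n/2}+s^{-n/2-1}e^{-c/4s}\bigr)e^{-\ell^2/8t}
  \le Cs^{n/2}e^{-\ell^2/8t}.
\]
Inserting this into \eqref{Duhamel} yields the first of the bounds
\begin{equation}\label{Weighted}
  \|e^\psi\alpha\|\le Ct^{n/2+1}e^{-\ell^2/8t},\qquad
  \|e^\psi u_{t/2}\|\le Ct^{-n/2}e^{-\ell^2/8t}.
\end{equation}
The second follows from \eqref{Pointwise} and \eqref{Square} with $s=t/2$.

\emph{Step 3: pairing the two halves.}
Exchange the roles of $(x,a)$ and $(y,b)$, which replaces $\psi$ by $-\psi$. We
obtain sections $v_s$ and $\beta=v_{t/2}-p^L_{t/2}(\,\cdot\,,y)b$ that satisfy
\eqref{Weighted} with the weight $e^{-\psi}$. By self-adjointness and the
semigroup property,
\[
  \langle a,p^L_t(x,y)b\rangle=(u_{t/2}-\alpha,\,v_{t/2}-\beta)
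  =(u_{t/2},v_{t/2})+O\bigl(te^{-\ell^2/4t}\bigr),
\]
where we bounded the three error terms by means of
$|(g,h)|\le\|e^\psi g\|\,\|e^{-\psi}h\|$. By construction,
\[
  \langle u_{t/2},v_{t/2}\rangle
  =\e_{t/2}(x,\cdot\,)\,\e_{t/2}(y,\cdot\,)\,F_t
  =\e_t(x,y)\,2^n(4\pi t)^{-n/2}e^{-\phi/2t}F_t
\]
with a polynomial $F_t$ as in the statement. This proves
\eqref{MidpointIntegral}. At $z=\gamma(\hf)$ both cutoffs equal one, so $F_0(z)$
is $J_x(z)^{-1/2}J_y(z)^{-1/2}$ times the scalar product of the parallel
translates of $a$ and $b$ along $\gamma$. Since $\nabla$ is metric, this is
\eqref{Amplitude}.
\end{proof}

\section{The Leading Coefficient as a Fredholm Determinant}\label{SecProof}

\begin{proof}[Proof of Thm.~\ref{ThmH1}]
\emph{Step 1: the midpoints.}
We have $2\phi=(d_x-d_y)^2+(d_x+d_y)^2-\ell^2\ge0$, and the zero set $\Sigma$ of
$\phi$ is the image of the smooth map $m\colon\Gamma\to M$,
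$m(\gamma)=\gamma(\hf)$. This map is injective, because $\gamma(\hf)\in U_x$
determines $\dot\gamma(0)$.

Since $\Gamma$ consists of minima of $S$, we have $A\ge0$ and
$T_\gamma\Gamma\subseteq\ker A$. Non-degeneracy then means that
$\ker A=T_\gamma\Gamma$. By Prop.~\ref{PropDet}, the operator
$A|_{N_\gamma\Gamma}$, which represents $\nabla^2S|_{N_\gamma\Gamma}$, is
determinant-class. Its eigenvalues are positive, and hence so is its determinant.

By \eqref{DefA}, the elements of $\ker A$ are Jacobi fields vanishing at $0$. As
$\gamma(\hf)$ is not conjugate to $x$ along $\gamma$, the differential
$dm|_\gamma=E|_{\ker A}$ is injective. Because $\Gamma$ is compact, $\Sigma$ is a
compact $k$-dimensional submanifold and $m\colon\Gamma\to\Sigma$ is a
diffeomorphism. In an $H^1$-orthonormal basis $X_1,\dots,X_k$ of $\ker A$, its
Jacobian $\rho>0$ is given by
\[
  \rho(\gamma)^2=\det\bigl(\langle EX_i,EX_j\rangle\bigr)_{1\le i,j\le k}.
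\]

\emph{Step 2: the determinants.}
Divide \eqref{MidpointIdentity} by $\varepsilon^k$ and let $\varepsilon\to0$. By
Lemma~\ref{LemKernel}, the left side tends to the positive number
$\rho(\gamma)^2\det(A|_{N_\gamma\Gamma})$. So $\det(B+\varepsilon)$ vanishes to
order exactly $k$, and the symmetric matrix $B$ has a $k$-dimensional kernel.
Since $\Sigma$ consists of minima of $\phi$, we also have $B\ge0$ and
$T_z\Sigma\subseteq\ker B$. Hence $B$ is positive definite on the normal space
$N_z\Sigma$, and the limit reads
\begin{equation}\label{LowestOrder}
  \rho(\gamma)^2\det\bigl(\nabla^2S|_{N_\gamma\Gamma}\bigr)
  =4^{-n}J_x(z)J_y(z)\det\bigl(B|_{N_z\Sigma}\bigr).
\end{equation}

\emph{Step 3: Laplace's method.}
Outside a thin tubular neighborhood of $\Sigma$, the integrand of
\eqref{MidpointIntegral} is exponentially small. Inside, write points as
$\exp_z(\sqrt t\,\xi)$ with $z\in\Sigma$ and $\xi\in N_z\Sigma$. The volume
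element is $t^{(n-k)/2}(1+O(\sqrt t\,|\xi|))\,\dd\xi\,\dd z$. By Step~2 and
Taylor's theorem, $\phi/2t$ is at least $c|\xi|^2$ and tends to
$\langle\xi,B\xi\rangle/4$. Dominated convergence and the Gaussian integral over
$\xi$ give
\[
  \lim_{t\to0}\,(4\pi t)^{k/2}\frac{\langle a,p^L_t(x,y)b\rangle}{\e_t(x,y)}
  =\int_\Sigma\frac{2^nF_0(z)}{\det(B|_{N_z\Sigma})^{1/2}}\,\dd z
  =\int_\Gamma\frac{\langle a,[\gamma\|_0^1]^{-1}b\rangle}
   {\det(\nabla^2S|_{N_\gamma\Gamma})^{1/2}}\,\dd^{H^1}\gamma .
\]
The last equality uses \eqref{Amplitude}, \eqref{LowestOrder} and
$\dd z=\rho\,\dd^{H^1}\gamma$. As $a$ and $b$ were arbitrary, the theorem follows.
\end{proof}

\begin{example}[Antipodal Points]
Let $x,y$ be antipodal on the unit sphere $S^n$. Then $\Sigma$ is the equator,
$\phi=2(d_x-\pi/2)^2$, and $J_x=J_y=(2/\pi)^{n-1}$ on $\Sigma$. So the right side
of \eqref{LowestOrder} is $\pi^{2-2n}$. An orthonormal basis of $\ker A$ consists
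of the fields $\frac{\sqrt2}{\pi}\sin(\pi s)e_i$, with $e_i$ orthonormal and
perpendicular to $\dot\gamma$, so $\rho^2=(2/\pi^2)^{n-1}$. This gives
$\det(\nabla^2S|_{N_\gamma\Gamma})=2^{1-n}$. For the Laplace--Beltrami operator,
the limit in Thm.~\ref{ThmH1} is $\pi^{n-1}\mathrm{vol}(S^{n-1})$. Both values
agree with those computed from eigenvalues in \cite[Section~4]{Lud18}.
\end{example}

\section{Passing to Zeta Determinants}\label{SecZeta}

For the $L^2$-picture we apply Lemma~\ref{LemKernel} with a different
perturbation. Keep the hypothesis of Thm.~\ref{ThmH1}, fix $\gamma\in\Gamma$, and
let $P=-\dd^2/\dd s^2$ on $L^2([0,1],\R^n)$ with Dirichlet conditions. Let
$\lambda_j$ and $\mu_j$ be the eigenvalues of $P$ and $P+\RR$, in increasing order
and with multiplicity. Then $\lambda_j=\pi^2\lceil j/n\rceil^2$, and
$|\mu_j-\lambda_j|\le\|\RR\|_\infty$ by the min-max principle. On $H$, the
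operator $P^{-1}$ is diagonal in the sine basis with eigenvalues
$\lambda_j^{-1}$. It is therefore trace-class, and it satisfies
\begin{equation}\label{PInverse}
  (X_1,P^{-1}X_2)_{H^1}=(X_1,X_2)_{L^2},\qquad A=\id+P^{-1}\RR .
\end{equation}
Since $A\ge0$ has a $k$-dimensional kernel, $\mu_j=0$ for $j\le k$ and $\mu_j>0$
for $j>k$.

Recall that $\det'_\zeta(P+\RR)=\exp(-\zeta_{P+\RR}'(0))$, where $\zeta_{P+\RR}(w)$
is the analytic continuation of $\sum_{j>k}\mu_j^{-w}$, and similarly for $P$.
The next lemma is an instance of known comparisons between zeta and Fredholm
determinants \cite{Sco02,HL21}. We include a direct proof.

\begin{lemma}\label{LemZeta}
We have
$\displaystyle\lim_{\varepsilon\downarrow0}\varepsilon^{-k}
\det(A+\varepsilon P^{-1})
=\det\nolimits'_\zeta(P+\RR)\big/\det\nolimits_\zeta(P)$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $W:=\RR+\varepsilon$, so that
$A+\varepsilon P^{-1}=\id+P^{-1}W$. Its determinant can be computed on $L^2$,
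because the generalized eigenvectors of $P^{-1}W$ with non-zero eigenvalue lie in
the range of $P^{-1}$ and hence in $H$. For $\tau>0$ we have
\[
  (\id+P^{-1}W)\bigl(\id+\tau(P+W)^{-1}\bigr)
  =(\id+\tau P^{-1})\bigl(\id+(P+\tau)^{-1}W\bigr),
\]
as both sides equal $\id+P^{-1}(W+\tau)$. Taking determinants gives
\[
  \det(\id+P^{-1}W)=\prod_j\frac{\mu_j+\varepsilon}{\lambda_j}\cdot
  \prod_j\frac{\lambda_j+\tau}{\mu_j+\varepsilon+\tau}\cdot
  \det\bigl(\id+(P+\tau)^{-1}W\bigr).
\]
As $\tau\to\infty$, we have $\sum_j(\lambda_j+\tau)^{-1}\to0$, so the last two
factors tend to one. The determinant therefore equals the first factor. The limit
in the lemma is then $\prod_j\tilde\mu_j/\lambda_j$, where $\tilde\mu_j:=1$ for
$j\le k$ and $\tilde\mu_j:=\mu_j$ for $j>k$.

On the other hand,
\[
  \zeta_{P+\RR}(w)+k-\zeta_P(w)=\sum_j\bigl(\tilde\mu_j^{-w}-\lambda_j^{-w}\bigr).
\]
The terms are $O(j^{-2\operatorname{Re}w-2})$, so the series converges locally
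uniformly for $\operatorname{Re}w>-\hf$. Its derivative at zero is
$-\sum_j\log(\tilde\mu_j/\lambda_j)$. Hence the quotient of zeta determinants
equals the same product.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmL2}]
Let $X_1,\dots,X_k$ be an $H^1$-orthonormal basis of $T_\gamma\Gamma$. By
Lemma~\ref{LemZeta}, Lemma~\ref{LemKernel} with $G=P^{-1}$, and \eqref{PInverse},
\[
  \frac{\det'_\zeta(P+\RR)}{\det_\zeta(P)}
  =\det\bigl((X_i,X_j)_{L^2}\bigr)_{1\le i,j\le k}\cdot
   \det\bigl(\nabla^2S|_{N_\gamma\Gamma}\bigr).
\]
The first factor on the right is the square of the density of $\dd^{L^2}\gamma$
with respect to $\dd^{H^1}\gamma$. So the integrals in Thm.~\ref{ThmH1} and
Thm.~\ref{ThmL2} are equal.
\end{proof}

\end{document}
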